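\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mt}{\widetilde{M}}

\begin{document}

\title{Recognition of totally nonnegative cells by disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Launois and Lenagan proved that membership of a given cell of $m\times p$
totally nonnegative matrices is decided by the signs of $mp$ minors, which may
be taken along arbitrary lacunary sequences in the Cauchon diagram of the cell.
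We give a short proof of their theorem, based on the observation that a
lacunary sequence leaves room for at most one family of disjoint paths in the
diagram. Lindstr\"om's lemma is the only result quoted in the proof. The
parametrisation of the cells by Cauchon diagrams is not assumed, and is
recovered as a corollary.
\end{abstract}

\vskip .5cm
\noindent
{\em 2020 Mathematics subject classification:} 15B48, 05C38

\vskip .5cm
\noindent
{\em Key words:} Totally nonnegative cells; Cauchon diagrams; lacunary
sequences; disjoint paths

\section{Introduction}

A real matrix is \emph{totally nonnegative} (tnn) when it has no negative
minor, and \emph{totally positive} when all of its minors are positive. We
write $[I|J](M)$ for the minor of $M$ with row set $I$ and column set $J$. The
survey \cite{fz} is a good introduction to these matrices.

Although a matrix has exponentially many minors, Gasca and Pe\~na \cite{gp}
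showed that $mp$ of them suffice to recognise total positivity in size
$m\times p$. The totally positive matrices form one of the \emph{cells} studied
by Postnikov \cite{post}: two tnn matrices lie in the same cell when the same
minors vanish on both. The nonempty cells are indexed by Cauchon diagrams, and
Launois and Lenagan \cite[Theorem 4.4]{ll} found a test with $mp$ minors for
every one of them. For each box of the diagram, one chooses any lacunary
sequence starting at that box and forms the minor on its rows and columns. The
test requires this minor to be zero if the box is black and positive if the box
is white. Adm, Garloff and their coauthors have since applied these minors to
further tests and to the computation of ranks \cite{ag,aagfg}.

The heart of \cite{ll} is a product formula for the minor of a lacunary
sequence. It is proved by following the minor through the Cauchon reduction
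algorithm, in a double induction with five cases that uses three propositions
of Goodearl, Launois and Lenagan \cite{gll} and Sylvester's identity. The
argument also relies on the characterisation of tnn matrices in \cite{gll} and
on Postnikov's count of the cells.

Our aim is to prove the same theorem (Theorem~\ref{thm:main}), for all diagrams
and all choices of lacunary sequences, from Lindstr\"om's lemma alone. That
lemma writes a minor as a sum over families of disjoint paths. We show that the
lacunary conditions force every path in such a family to turn just once. The
sum therefore has at most one term, which gives the product formula.

The use of paths is well established. The network below is Postnikov's
\cite{post}, and its relation to Cauchon's algorithm is due to Casteels
\cite{cas1,cas2}; we include the short proofs that we need. Minors with a
unique family of paths appear in Fomin and Zelevinsky's treatment of the
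Gasca--Pe\~na criterion \cite{fz}. Closest to our argument is the work of
Talaska \cite[Section 2]{tal}, who uses extremal families of paths to attach
one particular Pl\"ucker coordinate to each box, and so finds the cell of a
point already known to be tnn. See also Talaska and Williams
\cite[Theorem 7.8]{tw} for Deodhar components. The step supplied here is the
uniqueness of the family for an arbitrary lacunary sequence
(Lemma~\ref{lem:hooks}), applied so that no positivity need be known in
advance.

Section~\ref{sec:cauchon} describes Cauchon reduction in terms of paths.
Section~\ref{sec:lacunary} proves the uniqueness statement, and replaces the
three-case construction of lacunary sequences in \cite{ll} by a single extremal
choice. Section~\ref{sec:recognition} deduces the theorem and then the
parametrisation of the cells.

\section{Cauchon diagrams and Cauchon reduction}\label{sec:cauchon}

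A \emph{diagram} is an $m\times p$ grid of black and white boxes. Boxes are
indexed like matrix entries, so $(1,1)$ is the northwest corner. The
\emph{diagram of a matrix} is black exactly at the zero entries. The
\emph{quadrant} of a box $(j,\beta)$ consists of the boxes $(i,\alpha)$ with
$i\geq j$ and $\alpha\geq\beta$.

\begin{definition}[\cite{cauchon}]
A diagram is a \emph{Cauchon diagram} if no black box has both a white box
north of it in its column and a white box west of it in its row.
\end{definition}

This condition passes to quadrants, and it does not involve the colour of the
northwest corner.

\begin{convention}[Cauchon reduction]
Let $M=(x_{i,\alpha})$ be a real $m\times p$ matrix. Visit the boxes in
decreasing lexicographic order, from $(m,p)$ to $(1,1)$. At the box
$r=(j,\beta)$, do nothing if the current entry $x_{j,\beta}$ is zero. Otherwise
make the replacements
\[
x_{i,\alpha}\longmapsto
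x_{i,\alpha}-x_{i,\beta}\,x_{j,\beta}^{-1}\,x_{j,\alpha}
\qquad(i<j,\ \alpha<\beta).
\]
Write $M^{(r^+)}=(x^{(r^+)}_{i,\alpha})$ and $M^{(r)}=(x^{(r)}_{i,\alpha})$ for
the matrices just before and just after this step. Here $r^+$ is the successor
of $r$, and $(m,p)^+$ is an extra symbol larger than every box. The final
matrix $M^{(1,1)}$ is denoted by $\Mt=(t_{i,\alpha})$.
\end{convention}

Reduction commutes with restriction to a quadrant. Indeed, a step outside the
quadrant does not affect it, and a step inside updates it using only its own
entries.

As in \cite{ll}, for a Cauchon diagram $C$ we set
\[
S^0_C:=\{M \mid M \text{ is tnn and the diagram of }\Mt\text{ is }C\}.
\]
These sets are precisely the nonempty cells. We shall not use this fact, but
will prove it in Corollary~\ref{cor:cells}.

\begin{definition}
A \emph{path from row $i$ to column $\alpha$} in a diagram enters at the east
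end of row $i$, moves west or south from box to box, turns only in white boxes,
and leaves at the south end of column $\alpha$. Its turns are alternately
\emph{south turns} (from west to south) and \emph{west turns} (from south to
west), the first and last being south turns. The path whose only turn is at the
white box $b$ is the \emph{hook at $b$}. Paths are \emph{disjoint} if they share
no box. The \emph{weight} of a path $P$ in the diagram of $\Mt$ is
\[
w(P):=\prod_{\text{south turns }b}t_b\;\prod_{\text{west turns }b}t_b^{-1}.
\]
\end{definition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw [fill=lightgray] (1,1) rectangle (2,3);
\draw (0,0) grid (3,3);
\draw [->,ultra thick,red]
 (3.5,2.5) -- (2.5,2.5) -- (2.5,1.5) -- (0.5,1.5) -- (0.5,-0.5);
\draw [->,ultra thick,blue] (3.5,0.5) -- (1.5,0.5) -- (1.5,-0.5);
\end{tikzpicture}
\caption{A path of weight $t_{1,3}t_{2,3}^{-1}t_{2,1}$, and the hook at
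$(3,2)$.\label{fig:paths}}
\end{center}
\end{figure}

The next two lemmas are real versions of results of Casteels \cite{cas1,cas2}.

\begin{lemma}\label{lem:entries}
For any real matrix $M$, the entry $x_{i,\alpha}$ is the total weight of the
paths from row $i$ to column $\alpha$ in the diagram of $\Mt$.
\end{lemma}

\begin{proof}
We show by increasing induction on $r$ that $x^{(r)}_{i,\alpha}$ is the total
weight of those paths whose west turns are all smaller than $r$. The lemma is
the case $r=(m,p)^+$. For $r=(1,1)$ only hooks are counted, and the claim is
clear.

Let $r=(j,\beta)$. Step $r$ does not change column $\beta$, and neither it nor
any later step changes row $j$. Hence
\begin{equation}\label{eq:undo}
x^{(r^+)}_{i,\alpha}-x^{(r)}_{i,\alpha}
=x^{(r)}_{i,\beta}\,t_{j,\beta}^{-1}\,t_{j,\alpha}
\end{equation}
if $i<j$, $\alpha<\beta$ and both $(j,\beta)$ and $(j,\alpha)$ are white.
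Otherwise the difference is zero.

The paths counted at $r^+$ but not at $r$ are those whose last west turn is at
$r$. They can exist only under the conditions just listed. Under these
conditions they are obtained, once each, by taking a path from row $i$ to column
$\beta$ whose west turns are all north of row $j$, and diverting it west at $r$
and south at $(j,\alpha)$. This multiplies the weight by
$t_{j,\beta}^{-1}t_{j,\alpha}$. The paths being diverted are exactly those
counted by $x^{(r)}_{i,\beta}$, because a path to column $\beta$ has all its
west turns east of that column. So the new paths contribute the right side of
\eqref{eq:undo}.
\end{proof}

We recall Lindstr\"om's lemma \cite{lind,gv}. In a finite acyclic directed
graph with real edge weights, let the weight $w(P)$ of a path be the product of
its edge weights. Given vertices $u_0,\dots,u_d$ and $v_0,\dots,v_d$, let
$a_{s,s'}$ be the total weight of the paths from $u_s$ to $v_{s'}$. Then
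\[
\det(a_{s,s'})=\sum\operatorname{sgn}(\sigma)\,w(P_0)\cdots w(P_d),
\]
summed over all permutations $\sigma$ and all families of pairwise
vertex-disjoint paths $P_s$ from $u_s$ to $v_{\sigma(s)}$.

\begin{lemma}\label{lem:minors}
Suppose that the diagram of $\Mt$ is a Cauchon diagram. For $i_0<\dots<i_d$ and
$\alpha_0<\dots<\alpha_d$,
\[
[i_0,\dots,i_d\,|\,\alpha_0,\dots,\alpha_d](M)=\sum w(P_0)\cdots w(P_d),
\]
summed over the families of pairwise disjoint paths $P_s$ from row $i_s$ to
column $\alpha_s$. In particular, if $\Mt$ also has nonnegative entries, then
$M$ is tnn and its set of vanishing minors depends only on the diagram of $\Mt$.
\end{lemma}

\begin{proof}
Put a vertex in each box, a source east of each row and a sink south of each
column. Let $G$ be the directed graph on these vertices formed by the unit steps
of all the hooks. Every path lies in $G$, since its horizontal runs end in white
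boxes and its vertical runs begin in white boxes. Conversely, a box meeting both
a horizontal and a vertical edge of $G$ has a white box weakly west of it and a
white box weakly north of it, so it is white by the Cauchon condition. Thus our
paths are exactly the directed paths of $G$ from sources to sinks.

Give vertical edges weight $1$ and a horizontal edge $u\to v$ weight $t_v/t_u$,
reading $t$ as $1$ at sources and black boxes. Along a path $P$ these weights
telescope to $w(P)$. Now apply Lemma~\ref{lem:entries} and Lindstr\"om's lemma.
Only the identity permutation contributes, because paths from rows $i<i'$ to
columns $\alpha>\alpha'$, respectively, must cross in some box.
\end{proof}

\section{Lacunary sequences}\label{sec:lacunary}

The following notion originates with Cauchon \cite{cauchon}; this is the form
used in \cite[Definition 3.1]{ll}.

\begin{definition}
Let $C$ be a Cauchon diagram. A sequence of boxes $b_s=(i_s,\alpha_s)$,
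$0\leq s\leq d$, with $i_0<\dots<i_d$ and $\alpha_0<\dots<\alpha_d$, is
\emph{lacunary} for $C$ if:
\begin{itemize}
\item[(L1)] $b_1,\dots,b_d$ are white;
\item[(L2)] every box $(i,\alpha)$ with $i>i_d$ and $\alpha>\alpha_d$ is black;
\item[(L3)] for each $s<d$, among the boxes $(i,\alpha)$ with $i_s<i<i_{s+1}$,
either all those with $\alpha>\alpha_s$ are black, or all those with
$\alpha_0\leq\alpha<\alpha_{s+1}$ are black;
\item[(L4)] for each $s<d$, among the boxes $(i,\alpha)$ with
$\alpha_s<\alpha<\alpha_{s+1}$, either all those with $i>i_s$ are black, or all
those with $i<i_{s+1}$ are black.
\end{itemize}
The \emph{minor of the sequence} is
$[i_0,\dots,i_d\,|\,\alpha_0,\dots,\alpha_d]$.
\end{definition}

These conditions survive restriction to the quadrant of $b_0$, and none of them
involves the colour of $b_0$.

Cauchon showed that lacunary sequences always exist. The proof of
Theorem~\ref{thm:main} does not need this, but one needs it to apply the
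theorem, so we give an argument.

\begin{lemma}\label{lem:exist}
Every box of a Cauchon diagram is the first term of a lacunary sequence.
\end{lemma}

\begin{proof}
We build the sequence term by term. Let $(j,\beta)$ be the latest term and let
$W$ be the set of white boxes strictly southeast of it. If $W$ is empty, then
(L2) holds and we stop. Otherwise, call $(l,\gamma)\in W$ \emph{good} if, in the
rows strictly between $j$ and $l$, either all boxes east of column $\beta$ are
black or all boxes west of column $\gamma$ are black. A northernmost box of $W$
is good. Take as the next term a good box $(l,\gamma)$ with $\gamma$ least. Then
(L3) holds for this step.

Suppose that (L4) fails. Then the strip of columns strictly between $\beta$ and
$\gamma$ meets $W$, and it contains a white box $u$ north of row $l$. As
$(l,\gamma)$ is good, $u$ lies in a row $\leq j$. Let $v$ be a northernmost box
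of $W$ in the strip. It is not good, so some white box $u'$ lies strictly
northwest of $v$ and south of row $j$. By the choice of $v$, the box $u'$ lies
in a column $\leq\beta$. The Cauchon condition now makes the box in the row of
$u'$ and the column of $u$ white. This box belongs to $W$, lies in the strip and
is further north than $v$, a contradiction.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{lem:hooks}
Let $(b_0,\dots,b_d)$ be lacunary for $C$. If $P_0,\dots,P_d$ are pairwise
disjoint paths in $C$, with $P_s$ going from row $i_s$ to column $\alpha_s$,
then each $P_s$ is the hook at $b_s$.
\end{lemma}

\begin{proof}
A west turn of $P_d$ would be a white box strictly southeast of $b_d$, which
(L2) forbids. So $P_d$ is the hook at $b_d$.

Let $s<d$, and suppose that $P_{s+1}$ is the hook at $b_{s+1}$. Let $(k,\eta)$
be the first south turn of $P_s$ that is west of column $\alpha_{s+1}$; there is
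one, since the last turn is in column $\alpha_s$. The horizontal run leading to
this turn contains the box $(k,\alpha_{s+1})$, while $P_{s+1}$ occupies column
$\alpha_{s+1}$ from row $i_{s+1}$ southwards. Hence
\[
i_s\leq k<i_{s+1}\qquad\text{and}\qquad\alpha_s\leq\eta<\alpha_{s+1}.
\]

If $k>i_s$, then $P_s$ has a preceding turn, in row $k$ and east of column
$\eta$. That white box rules out the first alternative of (L3), and the white
box $(k,\eta)$ rules out the second.

If $\eta>\alpha_s$, then $P_s$ has a following turn, in column $\eta$ and south
of row $k$. That white box rules out the first alternative of (L4), and
$(k,\eta)$ rules out the second.

Therefore $(k,\eta)=b_s$, and $P_s$ is the hook at $b_s$.
\end{proof}

\section{Recognition}\label{sec:recognition}

We first obtain the product formula of \cite[Proposition 4.1]{ll}, with no
assumption on signs.

\begin{proposition}\label{prop:product}
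Let $(b_0,\dots,b_d)$ be lacunary for a Cauchon diagram $C$, with minor
$\Delta$. Let $M$ be a real matrix such that the diagram of $\Mt$ agrees with
$C$ on the quadrant of $b_0$, except possibly at $b_0$. Then
\[
\Delta(M)=t_{b_0}t_{b_1}\cdots t_{b_d}.
\]
\end{proposition}

\begin{proof}
Restricting to the quadrant, we may assume that $b_0=(1,1)$. Recolouring this
box affects neither the Cauchon condition nor (L1)--(L4), so we may also assume
that $C$ is the diagram of $\Mt$. Apply Lemmas~\ref{lem:minors}
and~\ref{lem:hooks}. If $b_0$ is black, there is no family of disjoint paths,
and both sides are zero. If $b_0$ is white, the hooks at $b_0,\dots,b_d$ are
disjoint and form the only family. Their weights are $t_{b_0},\dots,t_{b_d}$.
\end{proof}

The equivalence of (1) and (2) below is the theorem of Launois and Lenagan.

\begin{theorem}\label{thm:main}
Let $C$ be an $m\times p$ Cauchon diagram. For each box $b$, choose any lacunary
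sequence starting at $b$, and let $\Delta_b$ be its minor. For a real
$m\times p$ matrix $M$, the following are equivalent:
\begin{enumerate}
\item[(1)] $M$ is tnn and lies in $S^0_C$;
\item[(2)] $\Delta_b(M)=0$ for every black box $b$ of $C$, and $\Delta_b(M)>0$
for every white box $b$;
\item[(3)] $t_b=0$ for every black box $b$ of $C$, and $t_b>0$ for every white
box $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The diagram of $\Mt$ is $C$. By
Proposition~\ref{prop:product} and (L1), $\Delta_b(M)$ is a nonzero multiple of
$t_b$, so it vanishes exactly when $b$ is black. Otherwise it is positive,
because $M$ is tnn.

(2)$\Rightarrow$(3). Use decreasing induction on $b$ in the lexicographic order.
If (3) holds at all boxes larger than $b$, then Proposition~\ref{prop:product}
applies to the sequence starting at $b$. With (L1), it shows that $\Delta_b(M)$
is a positive multiple of $t_b$. So (3) holds at $b$.

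(3)$\Rightarrow$(1). The diagram of $\Mt$ is $C$, and $M$ is tnn by
Lemma~\ref{lem:minors}.
\end{proof}

In the all-white diagram, a lacunary sequence runs along a diagonal until it
reaches the last row or column. The theorem then becomes the Gasca--Pe\~na
criterion, read from the southeast corner.

\begin{remark}
The proof of Lemma~\ref{lem:hooks} examines one row and one column at a time.
Theorem~\ref{thm:main} therefore remains true if the alternative in (L3) may be
chosen separately for each row, and that in (L4) separately for each column.
\end{remark}

The theorem also yields the parametrisation of the cells \cite{post,gll}, which
is an input to the proof in \cite{ll}. In particular, every nonempty cell has a
test of the above form.

\begin{corollary}\label{cor:cells}
The map $C\mapsto S^0_C$ is a bijection from the $m\times p$ Cauchon diagrams
to the nonempty cells of $m\times p$ tnn matrices.
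\end{corollary}

\begin{proof}
Each step of the reduction fixes the row and column of its box, and so can be
undone. Thus every real matrix has the form $\Mt$, and $S^0_C$ is nonempty by
(3). By (3) and Lemma~\ref{lem:minors}, the same minors vanish on all members of
$S^0_C$. Any tnn matrix with these vanishing minors satisfies (2), and so lies
in $S^0_C$. Hence $S^0_C$ is a cell. Different diagrams give disjoint sets by
definition.

It remains to show that the diagram of $\Mt$ is Cauchon whenever $M$ is tnn. We
use induction on $m+p$, the cases $m=1$ and $p=1$ being trivial. If the first
row or the first column of $\Mt$ is deleted, what remains has a Cauchon diagram
by induction, and has nonnegative entries by (1)$\Rightarrow$(3). So the Cauchon
condition can fail only at a black box $(k,\gamma)$ with $(1,\gamma)$ and
$(k,1)$ white. Suppose that there is such a box. Take a lacunary sequence
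starting at $(k,\gamma)$ in its quadrant, and let $I$ and $J$ be the sets of
rows and columns of the later terms.

Proposition~\ref{prop:product}, applied in that quadrant, gives
$[k,I\,|\,\gamma,J](M)=0$. Replacing the first term by $(1,\gamma)$ or by
$(k,1)$ gives a sequence of white boxes whose hooks are disjoint. So
$[1,I\,|\,\gamma,J](M)$ and $[k,I\,|\,1,J](M)$ are positive, by
Lemma~\ref{lem:minors} applied to $M$ without its first column or first row,
respectively. Sylvester's identity, with $[\emptyset|\emptyset]=1$, reads
\[
[1,k,I\,|\,1,\gamma,J]\;[I|J]
=[1,I\,|\,1,J]\;[k,I\,|\,\gamma,J]-[1,I\,|\,\gamma,J]\;[k,I\,|\,1,J].
\]
At $M$ the left side is nonnegative and the right side is negative, a
contradiction.
\end{proof}

\begin{example}
Let $C$ be the diagram of Figure~\ref{fig:paths}, whose black boxes are $(1,2)$
and $(2,2)$. Theorem~\ref{thm:main} says that $M\in S^0_C$ exactly when the five
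entries in the last row and column are positive and
\[
[12|13](M)>0,\qquad [12|23](M)=0,\qquad [23|12](M)>0,\qquad [23|23](M)=0.
\]
Thus the matrix
\[
\begin{pmatrix} a&1&1\\ 2&1&1\\ 1&1&1\end{pmatrix}
\]
lies in $S^0_C$ if and only if $a>2$. The sequence $((1,1),(3,2))$ violates
(L3), and Figure~\ref{fig:paths} shows a family of disjoint paths for it other
than the hooks. Its minor $[13|12]=a-1$ cannot replace $[12|13]=a-2$ in the
test.
\end{example}

\begin{thebibliography}{99}

\bibitem{aagfg} M Adm, K Al Muhtaseb, A Abedel Ghani, S Fallat and J Garloff,
\emph{Further applications of the Cauchon algorithm to rank determination and
bidiagonal factorization}, Linear Algebra Appl. 545 (2018), 240--255.

\bibitem{ag} M Adm and J Garloff, \emph{Improved tests and characterizations of
totally nonnegative matrices}, Electron. J. Linear Algebra 27 (2014), 588--610.

\bibitem{cas1} K Casteels, \emph{A graph theoretic method for determining
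generating sets of prime ideals in quantum matrices}, J. Algebra 330 (2011),
188--205; arXiv:0907.1617.

\bibitem{cas2} K Casteels, \emph{Quantum matrices by paths}, Algebra Number
Theory 8 (2014), 1857--1912; arXiv:1210.6399.

\bibitem{cauchon} G Cauchon, \emph{Spectre premier de $O_q(M_n(k))$: image
canonique et s\'eparation normale}, J. Algebra 260 (2003), 519--569.

\bibitem{fz} S Fomin and A Zelevinsky, \emph{Total positivity: tests and
parametrizations}, Math. Intelligencer 22 (2000), 23--33.

\bibitem{gp} M Gasca and J M Pe\~na, \emph{Total positivity and Neville
elimination}, Linear Algebra Appl. 165 (1992), 25--44.

\bibitem{gv} I Gessel and G Viennot, \emph{Binomial determinants, paths, and
hook length formulae}, Adv. Math. 58 (1985), 300--321.

\bibitem{gll} K R Goodearl, S Launois and T H Lenagan, \emph{Totally
nonnegative cells and matrix Poisson varieties}, Adv. Math. 226 (2011),
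779--826; arXiv:0905.3631.

\bibitem{ll} S Launois and T H Lenagan, \emph{Efficient recognition of totally
nonnegative matrix cells}, Found. Comput. Math. 14 (2014), 371--387;
arXiv:1207.3613.

\bibitem{lind} B Lindstr\"om, \emph{On the vector representations of induced
matroids}, Bull. London Math. Soc. 5 (1973), 85--90.

\bibitem{post} A Postnikov, \emph{Total positivity, Grassmannians, and
networks}, arXiv:math/0609764.

\bibitem{tal} K Talaska, \emph{Combinatorial formulas for Le-coordinates in a
totally nonnegative Grassmannian}, J. Combin. Theory Ser. A 118 (2011), 58--66;
arXiv:0812.0640.

\bibitem{tw} K Talaska and L Williams, \emph{Network parameterizations for the
Grassmannian}, Algebra Number Theory 7 (2013), 2275--2311; arXiv:1210.5433.

\end{thebibliography}

\end{document}
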